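\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{assu}[prop]{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minkowski type inequality]{A Minkowski type inequality without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21; 53C42; 53E10}
\keywords{Minkowski type inequality, inverse mean curvature flow, asymptotically flat manifold, Poincar\'e--Einstein manifold, Yamabe constant}

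\begin{abstract}
We show that the Minkowski type inequality of Pan and Yang in warped cylinders is a special case of an inequality that holds in every asymptotically flat or hyperbolic manifold of dimension at least three. No symmetry and no interior curvature condition are required, and in the equality case the exterior region is a warped product. On a Poincar\'e--Einstein manifold whose conformal infinity has nonnegative Yamabe constant the inequality becomes explicit, and its best constant is given by that Yamabe constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be the smooth boundary of a convex body in $\mathbb R^{n+1}$, $n\ge2$. Minkowski's inequality estimates its total mean curvature by its area:
\begin{equation}\label{classical}
\int_\Sigma H\,d\mu\ge n\omega_n^{\frac1n}|\Sigma|^{\beta},\qquad \beta:=\frac{n-1}{n},\quad \omega_n:=|\mathbb S^n|.
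\end{equation}
By means of the inverse mean curvature flow (IMCF), it was extended to star-shaped hypersurfaces with $H\ge0$ by Guan and Li \cite{GL}, and to outward minimizing hypersurfaces by Huisken (see \cite{FS}). In the hyperbolic space the corresponding functional is $\int_\Sigma H\,d\mu-n\Vol(\Omega)$, where $\Sigma=\partial\Omega$. Its sharp lower bound in the star-shaped mean convex case is due to Brendle, Guan and Li \cite{BGL}.

Scheuer \cite{Sch} replaced the volume term by the integral of the radial Ricci curvature, and obtained a sharp inequality for strictly convex surfaces in three-dimensional warped products. Pan and Yang proved the following result in all dimensions.

\begin{thmA}[\cite{PY}]
Let $M=[r_0,\infty)\times\mathbb S^n$ carry the metric $dr^2+\varphi^2(r)g_{\mathbb S^n}$, where $\varphi>0$ and, for some $\kappa\ge0$ and all $r>r_0$,
\begin{equation}\label{warped}
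\varphi''\ge\kappa\varphi,\qquad 0<\varphi'\le\sqrt{1+\kappa\varphi^2},\qquad (\varphi''/\varphi)'\le0 .
\end{equation}
If $\Sigma$ is star-shaped with $H\ge0$ and $\Omega$ lies between $\partial M$ and $\Sigma$, then
\begin{equation}\label{PY}
\int_\Sigma H\,d\mu+\int_\Omega\Ric(\partial_r,\partial_r)\,dv\ge\xi_\varphi(|\Sigma|),
\end{equation}
where $\xi_\varphi$ is defined by requiring equality for the spheres $\{r\}\times\mathbb S^n$.
\end{thmA}

They also treated outward minimizing hypersurfaces in the Schwarzschild manifold and, for $n<7$, in $\mathbb H^{n+1}$. Related inequalities in these spaces and in the anti-de Sitter--Schwarzschild manifold can be found in \cite{BHW,Wei,Ha,ES}.

To discuss general manifolds we fix some terminology. Throughout, $(M^{n+1},g)$, $n\ge2$, is connected, complete and noncompact, with compact and possibly empty boundary. A \emph{region} is a bounded set $F$ of finite perimeter and positive volume which contains a neighborhood of $\partial M$. Its perimeter $|\partial F|$ does not count $\partial M$. It is \emph{outward minimizing} if no region containing it has smaller perimeter. For a smooth open region $\Omega$ we write $\Sigma$ for its boundary in the interior of $M$. We write $\Omega^*$ for its strictly minimizing hull, that is, the largest region of least perimeter containing $\Omega$, and $\Sigma^*$ for the boundary of $\Omega^*$. If $\Omega$ is outward minimizing, then $H\ge0$ and $|\Sigma^*|=|\Sigma|$.

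When the Ricci curvature is nonnegative there is no bulk term, and Benatti, Fogagnolo and Mazzieri were able to dispense with symmetry.

\begin{thmB}[\cite{BFM}]
If $\partial M=\emptyset$, $\Ric\ge0$ and the asymptotic volume ratio $\theta$ of $M$ is positive, then $\int_\Sigma|H|\,d\mu\ge n(\theta\omega_n)^{1/n}|\Sigma^*|^\beta$ for every smooth region.
\end{thmB}

The purpose of this paper is to remove the warped product structure from Theorem A. The role of $\Ric(\partial_r,\partial_r)$ is taken by a lower bound $\rho$ for the Ricci curvature, and the right-hand side is computed from the isoperimetric problem with weight $-\rho$.

\begin{assu}\label{ass}
Let $\rho\le0$ be a continuous function on $M$ with $\Ric\ge\rho g$, and let $J:(0,\infty)\to[0,\infty)$ be a nondecreasing function such that
\begin{equation}\label{defJ}
-\int_F\rho\,dv\le J(|\partial F|)\qquad\text{for every region }F.
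\end{equation}
Let either $\kappa=0$ and $\Theta>0$, or $\kappa=1$ and $\Theta=0$. We require that:
\begin{itemize}
\item[(i)] every smooth region is the initial condition of a proper weak solution of IMCF;
\item[(ii)] as $a=|\partial F|\to\infty$, the regions $F$ satisfy
\[
\Vol(F)\le\Big(\frac{n}{(n+1)\Theta}+o(1)\Big)a^{\frac{n+1}n}\ \text{ if }\kappa=0,\qquad n\Vol(F)\le a+o(a^\beta)\ \text{ if }\kappa=1;
\]
\item[(iii)] $J(a)=\kappa a+o(a^\beta)$ as $a\to\infty$, and $\int_1^\infty|J(a)-\kappa a|\,a^{-1-\beta}da<\infty$.
\end{itemize}
\end{assu}

\begin{rem}\label{rem-ends}
One can always take for $\rho$ the minimum of $0$ and the least eigenvalue of $\Ric$. The best choice of $J$ is the profile
\begin{equation}\label{profile}
J(a)=\sup\Big\{-\int_F\rho\,dv:\ |\partial F|\le a\Big\}\qquad(\sup\emptyset:=0).
\end{equation}
With these choices, Assumption \ref{ass} holds in both of the following cases, whatever the topology and the metric are on a compact set (Proposition \ref{prop-ends}).
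\begin{itemize}
\item[(a)] $M$ is \emph{asymptotically flat}: each end is the exterior of a ball in $\mathbb R^{n+1}$, on which $\partial^k(g-\delta)=O(|x|^{-\tau-k})$ for $k\le2$ and some $\tau>0$. Here $\kappa=0$ and $\Theta=n\omega_n^{1/n}$.
\item[(b)] $M$ is \emph{asymptotically hyperbolic}: outside a compact set it is $(r_0,\infty)\times N$, with $N$ closed and
\[
g=dr^2+e^{2r}g_x,\qquad x=e^{-r},
\]
where the metrics $g_x$ on $N$ are $C^2$ up to $x=0$, and $g_x=\hat g+O(x^2)$ for a smooth metric $\hat g$. Here $\kappa=1$.
\end{itemize}
\end{rem}

Under Assumption \ref{ass} we define
\begin{equation}\label{defxi}
\xi(a)=(n-1)\kappa a+a^\beta\Big(\Theta-\beta\int_a^\infty\frac{J(s)-\kappa s}{s^{1+\beta}}\,ds\Big).
\end{equation}
Our main result is the following, in which $H_+=\max\{H,0\}$.

\begin{thm}\label{main}
Let $(M^{n+1},g)$ satisfy Assumption \ref{ass}. Then every smooth region $\Omega$ satisfies
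\begin{equation}\label{Mink}
\cW(\Omega):=\int_\Sigma H_+\,d\mu+\int_\Omega\rho\,dv\ \ge\ \xi(|\Sigma^*|).
\end{equation}
Suppose that equality holds, $\Omega$ is outward minimizing, and $\Sigma$ is connected and not minimal. Then $M\setminus\Omega$ is isometric to a warped product $([0,\infty)\times\Sigma,\,dr^2+\varphi^2(r)g_\Sigma)$ with $\varphi'>0$, on which $\rho=\Ric(\partial_r,\partial_r)$.
\end{thm}

Theorem B is the case $\rho=0$, $J=0$, where (ii) is Brendle's isoperimetric inequality \cite{Br} and (i) follows from it by \cite{Xu}. Theorem A is contained as well.

\begin{cor}\label{cor}
A warped cylinder satisfying \eqref{warped}, scaled so that $\kappa\in\{0,1\}$, satisfies Assumption \ref{ass} with $\rho=\Ric(\partial_r,\partial_r)$ and $\xi=\xi_\varphi$. Hence \eqref{PY} holds for all smooth outward minimizing regions, and these include the regions in Theorem A.
\end{cor}

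We next turn to a constant lower bound $\rho=-n\kappa$. For $y\ge0$ with $\kappa+y>0$, put
\begin{equation}\label{model}
h_y(a)=n\sqrt{\kappa+y\,a^{-2/n}},\qquad V_y(a)=\int_0^a\frac{ds}{h_y(s)},\qquad \xi_y(a)=\beta\int_0^ah_y(s)\,ds .
\end{equation}
For $y=\omega_n^{2/n}$ these are the mean curvature, the volume and the value of $\cW$ for a ball of perimeter $a$ in the space form of curvature $-\kappa$. In this setting Theorem \ref{main} has a converse.

\begin{thm}\label{equiv}
Assume that $\partial M=\emptyset$, $\Ric\ge-n\kappa g$, and that Assumption \ref{ass}(i) holds. Then
\begin{equation}\label{Minky}
\int_\Sigma H_+\,d\mu-n\kappa\Vol(\Omega)\ge(n-1)\int_0^{|\Sigma^*|}\sqrt{\kappa+y\,s^{-2/n}}\,ds
\end{equation}
holds for all smooth regions if and only if $\Vol(F)\le V_y(|\partial F|)$ for all regions.
\end{thm}

Finally, we determine the best $y$ on asymptotically hyperbolic manifolds. Let
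\[
Y=\inf\Big\{\int_NR_{\tilde g}\,dv_{\tilde g}:\ \tilde g=e^{2w}\hat g,\ \Vol(N,\tilde g)=1\Big\}
\]
be the Yamabe constant of the conformal infinity. We impose the conditions
\begin{equation}\label{PE}
\partial M=\emptyset,\qquad \Ric\ge-ng,\qquad R_g+n(n+1)=o(e^{-2r}).
\end{equation}
Every Poincar\'e--Einstein manifold with smooth conformal infinity is asymptotically hyperbolic in our sense \cite{CDLS} and satisfies \eqref{PE}.

\begin{thm}\label{thmPE}
Let $M^{n+1}$ be asymptotically hyperbolic and satisfy \eqref{PE}. Let $\kappa=1$ and $y\ge0$.
\begin{itemize}
\item[(i)] Inequality \eqref{Minky} holds for all smooth regions if and only if $n(n-1)y\le Y$.
\item[(ii)] In that case, a smooth outward minimizing region $\Omega$ gives equality if and only if $M=\mathbb H^{n+1}$, $y=\omega_n^{2/n}$ and $\Omega$ is a geodesic ball.
\item[(iii)] If $n\ge3$ and $N$ is connected, then, whatever the sign of $Y$,
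\[
\liminf_{|\Sigma|\to\infty}\ |\Sigma|^{-\frac{n-2}{n}}\Big(\int_\Sigma H\,d\mu-n\Vol(\Omega)-(n-1)|\Sigma|\Big)=\frac{Y}{2(n-2)},
\]
where $\Omega$ ranges over the smooth outward minimizing regions.
\end{itemize}
\end{thm}

Thus $Y$ plays the part that the asymptotic volume ratio plays in Theorem B, and it gives the optimal constant on each of these manifolds.

\begin{rem}
For regions that are not outward minimizing our bounds involve $|\Sigma^*|$ rather than $|\Sigma|$. With $|H|$ in place of $H_+$, the hull has recently been removed in $\mathbb R^3$ \cite{LL,FM,LW}; see \cite{CM} for different inequalities of this kind in $\mathbb H^3$ and $\mathbb S^3_+$. As far as we know this problem is open in $\mathbb R^{n+1}$ for $n\ge3$, and we do not solve it.
\end{rem}

The plan of the paper is as follows. In \S\ref{S2} we estimate the total mean curvature along the weak IMCF in an arbitrary manifold. In \S\ref{S3} we establish the isoperimetric estimates that we need. In \S\ref{S4} we prove Theorem \ref{main} and Corollary \ref{cor}. Controlling the bulk term by an isoperimetric inequality is the idea of \cite{BGL,PY}. In contrast with \cite{PY}, we need no information on the limiting shape of the flow: if \eqref{Mink} failed, the flow would sweep out more volume than Assumption \ref{ass}(ii) allows. Volume growth has been used in a similar way for the Hawking mass in \cite{BC,BFM2}. In \S\ref{S5} we prove Theorems \ref{equiv} and \ref{thmPE}.

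\section{The weak solution of the inverse mean curvature flow}\label{S2}

\subsection{Weak solutions and minimizing hulls}
A weak solution of IMCF with initial condition $\Omega$ is a locally Lipschitz function $u$ with $\Omega=\{u<0\}$ which solves $\dv(\nabla u/|\nabla u|)=|\nabla u|$ outside $\overline\Omega$ in the variational sense of Huisken and Ilmanen \cite{HI}. It is \emph{proper} if the sets $\Omega_t=\{u<t\}$ are bounded. The problem involves only $M\setminus\Omega$, so $\partial M$ plays no role. By \cite[Theorem 3.1]{HI}, Assumption \ref{ass}(i) holds if there is a \emph{subsolution at infinity}, that is, a smooth function $v\to\infty$ with $\dv(\nabla v/|\nabla v|)\ge|\nabla v|>0$ outside a compact set. We use the following facts; see also \cite[\S\S2--3]{Xu}.

\begin{thm}[{\cite[\S\S1--3]{HI}}]\label{HI}
Let $\Omega$ be a smooth region and $u$ a proper weak solution with initial condition $\Omega$.
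\begin{itemize}
\item[(1)] For $t>0$, $\Omega_t$ is outward minimizing, it is an almost minimizer of perimeter, and $|\partial\Omega_t|=e^t|\Sigma^*|$.
\item[(2)] $\Sigma^*$ is a $C^{1,1}$ hypersurface outside a compact set of dimension at most $n-7$ which does not meet $\overline\Omega$. Its mean curvature vanishes off $\Sigma$, and equals that of $\Sigma$ a.e.\ on $\Sigma\cap\Sigma^*$.
\item[(3)] If $\Omega^*=\Omega$ and $H>0$, then $u$ agrees with the smooth flow for a short time.
\item[(4)] For each $T>0$ there are $\eps_i\to0$ and smooth functions $u_i$ on $\Omega_T\setminus\Omega$, with uniformly bounded gradients and converging uniformly to $u$, such that
\begin{equation}\label{reg}
\dv\frac{\nabla u_i}{\sqrt{|\nabla u_i|^2+\eps_i^2}}=\sqrt{|\nabla u_i|^2+\eps_i^2},\qquad u_i|_\Sigma=0 .
\end{equation}
\end{itemize}
\end{thm}

The functions in (4) are constructed in \cite[Lemmas 3.4 and 3.5]{HI} when there is a subsolution at infinity. The general case reduces to this one as in the proof of \cite[Theorem 3.1]{HI}. On a bounded neighborhood of $\overline{\Omega_T}$ one enlarges the metric, away from $\overline{\Omega_T}$, to a complete metric with conical ends. Then $\min\{u,T\}$ is still a weak solution, so by \cite[Theorem 2.2]{HI} it agrees on $\Omega_T$ with the proper solution for the new metric.

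We will also need to apply our inequalities to some regions that are not smooth.

\begin{lem}\label{approx}
Let $E$ be an outward minimizing region whose boundary is a $C^{1,1}$ hypersurface $\Gamma$ of bounded mean curvature outside a compact set $\mathcal S$ with $\mathcal H^{n-1}(\mathcal S)=0$. Then there are smooth regions $U_j\supset E$ with
\[
\Vol(U_j\setminus E)\to0,\qquad|\partial U_j^*|\to|\partial E|,\qquad\limsup_{j\to\infty}\int_{\partial U_j}H_+\,d\mu\le\int_\Gamma H_+\,d\mu .
\]
\end{lem}

\begin{proof}
Suppose that two smooth domains have transversal boundaries. The set where a regularized minimum of their signed distance functions is negative is a smooth domain containing both. The new part of its boundary has arbitrarily small area. On this part $H$ is bounded above independently of the regularization, because the regularized minimum is concave and, by transversality, the gradient of the defining function is bounded away from zero. So a union can be smoothed with arbitrarily small increase of volume, area and $\int H_+$. Transversality can be arranged by a small enlargement.

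Now cover $\mathcal S$ by finitely many small geodesic balls with $\sum r_k^{n-1}<1/j$. Their total contribution to the three quantities is $O(1/j)$. Away from $\mathcal S$, mollify $\Gamma$ and push it slightly outward, which changes it arbitrarily little in $C^1\cap W^{2,1}$. Smooth the union of the balls, and then its union with the modified $E$. This gives $U_j$ with $\limsup|\partial U_j|\le|\partial E|$. Finally, $|\partial E|\le|\partial U_j^*|\le|\partial U_j|$.
\end{proof}

\subsection{The total mean curvature along the weak flow}
For a proper weak solution set
\[
m(t)=\int_{\{u=t\}}|\nabla u|\,d\mathcal H^n,\qquad K(t)=-\int_{\Omega_t}\rho\,dv .
\]
Estimates like the next one go back to Huisken; see \cite{FS,Wei,PY}. We give a direct proof which accounts for the jumps of the flow and needs no regularity of the level sets.

\begin{prop}\label{growth}
Let $\rho\le0$ be continuous with $\Ric\ge\rho g$. Then for a.e.\ $t>0$,
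\begin{equation}\label{growth-eq}
e^{-\beta t}\big(m(t)-K(t)\big)\le\cW(\Omega)+\beta\int_0^te^{-\beta s}K(s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Fix $t,\sigma>0$ and a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,t]$, $\chi=0$ on $[t+\sigma,\infty)$ and $|\chi'|\le2/\sigma$. Let $v=u_i$ and $\eps=\eps_i$ be as in \eqref{reg}, with $T=t+\sigma+1$ and $i$ large. Put
\[
W=\sqrt{|\nabla v|^2+\eps^2},\qquad Z=\frac{\nabla v}{W},\qquad Q=I-Z\otimes Z,\qquad q=-\eps^2Z(W^{-1}).
\]
Then $\dv Z=W$, $1-|Z|^2=\eps^2W^{-2}$ and $\nabla Z=W^{-1}Q\,\nabla^2v$. The vector field $X=WZ-\nabla_ZZ$ satisfies
\begin{equation}\label{divX}
\dv X=W^2-\tr\big((\nabla Z)^2\big)-\Ric(Z,Z),\qquad\langle X,\nabla v\rangle=|\nabla v|^2-q .
\end{equation}
The endomorphism $\nabla Z$ is conjugate to the symmetric endomorphism $B=W^{-1}Q^{1/2}\,\nabla^2v\,Q^{1/2}$, for which $\tr B=W$ and $B(Z,Z)=q/W$. Since $|Q|^2=n+\eps^4W^{-4}$,
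\[
0\le\Big|B-\frac WnQ\Big|^2=|B|^2-\frac{W^2}n+\frac{2q}n+\frac{\eps^4}{n^2W^2}.
\]
Moreover $\Ric(Z,Z)\ge\rho|Z|^2\ge\rho$. Hence
\begin{equation}\label{divX2}
\dv X\le\beta|\nabla v|^2-\rho+\frac2nq+\eps^2 .
\end{equation}
On $\Sigma$ we have $Z=z\nu$, where $\nu$ is the outward unit normal and $|z|\le1$. Therefore
\begin{equation}\label{bdry}
\langle X,\nu\rangle=z\dv_\Sigma Z=z^2H\le H_+ .
\end{equation}
The terms containing $q$ are negligible. Indeed, if $\Psi$ is smooth and vanishes on $[t+\sigma,\infty)$, then integration by parts and $W\ge\eps$ give
\begin{equation}\label{qsmall}
\int_{\Omega_T\setminus\Omega}\Psi(v)q=\eps^2\int_{\Omega_T\setminus\Omega}\big(\Psi(v)+\Psi'(v)|Z|^2\big)+\eps^2\Psi(0)\int_\Sigma\frac zW=O(\eps).
\end{equation}

Let $\Phi(s)=e^{-\beta s}\chi(s)$, so that $-\Phi'-\beta\Phi=-e^{-\beta s}\chi'$. The divergence theorem for $\Phi(v)X$, together with \eqref{divX}--\eqref{qsmall}, yields
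\[
\int_{\Omega_T\setminus\Omega}-\chi'(v)e^{-\beta v}|\nabla v|^2\le\int_\Sigma H_+\,d\mu-\int_{\Omega_T\setminus\Omega}\Phi(v)\rho+O(\eps).
\]
As $i\to\infty$, the gradients converge weakly in $L^2$ and the nonnegative weight on the left converges uniformly. So the inequality holds for $u$, without the error term. Apply the coarea formula and let $\sigma\to0$. If $t$ is a Lebesgue point of $m$ and $\Vol\{u=t\}=0$, we obtain
\[
e^{-\beta t}m(t)\le\int_\Sigma H_+\,d\mu-\int_{\Omega_t\setminus\Omega}e^{-\beta u}\rho\,dv .
\]
Writing $e^{-\beta u}=e^{-\beta t}+\beta\int_u^te^{-\beta s}ds$ and using Fubini's theorem, we find
\[
-\int_{\Omega_t\setminus\Omega}e^{-\beta u}\rho\,dv=e^{-\beta t}K(t)+\beta\int_0^te^{-\beta s}K(s)\,ds+\int_\Omega\rho\,dv .
\]
This proves \eqref{growth-eq}.
\end{proof}

\section{The isoperimetric inequalities}\label{S3}

\subsection{Asymptotically flat and hyperbolic ends}
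We will use several times the \emph{bathtub principle}: among sets of given volume, the integral of a nonincreasing function of $f$ is largest on a sublevel set of $f$.

\begin{prop}\label{prop-ends}
Let $\rho\le0$ be continuous with $\Ric\ge\rho g$. Suppose that $M$ is asymptotically flat and $\rho=O(|x|^{-2-\tau})$, or that $M$ is asymptotically hyperbolic and $\rho=-n+O(e^{-2r})$. Then Assumption \ref{ass} holds with the profile \eqref{profile}.
\end{prop}

The function $\rho$ of Remark \ref{rem-ends} has this decay in both cases.

\begin{proof}
In the flat case $\log|x|$ is a subsolution at infinity. Let $D$ be a large smooth region, outside which $g$ is as close to $\delta$ as we wish. The set $F\setminus D$ has perimeter at most $|\partial F|+|\partial D|$, so the Euclidean isoperimetric inequality gives (ii) with $\Theta=n\omega_n^{1/n}$. We may assume $\tau<1$. By the bathtub principle, $-\int_F\rho\le C+C\Vol(F)^{\frac{n-1-\tau}{n+1}}$. Thus $J(a)=O(a^{\beta-\tau/n})$, which gives (iii).

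In the hyperbolic case $\Delta r=n+O(e^{-2r})$, so $r$ is a subsolution at infinity. Extend $r$ smoothly to $M$ and let $\gamma=1-\frac3{2n}<\beta$. The bathtub principle gives $\int_Fe^{-2r}\le C\int_Fe^{-3r/2}\le C\Vol(F)^\gamma$. Together with the divergence theorem for $\nabla r$ on the end, this shows that
\[
n\Vol(F)\le|\partial F|+C+C\Vol(F)^\gamma,\qquad\Big|\int_F(\rho+n)\,dv\Big|\le C\Vol(F)^\gamma .
\]
For $F=\{r<s\}$ the same computation gives $n\Vol(F)=|\partial F|+O(|\partial F|^\gamma)$. Hence (ii) holds and $J(a)=a+O(a^\gamma)$.
\end{proof}

In a warped cylinder the profile can be computed from the following theorem of Chodosh, which we quote from \cite[Theorem D]{PY}.

\begin{thmC}[{\cite[\S3.2]{Cho}}]
If the first two conditions in \eqref{warped} hold, then $B(r)=[r_0,r)\times\mathbb S^n$ has the least perimeter among the regions of the same volume.
\end{thmC}

\subsection{A variational problem}
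The next lemma is a version of Kleiner's reduction \cite{Kl} of an isoperimetric inequality to a bound for the mean curvature. We use the functions \eqref{model}.

\begin{lem}\label{maxim}
Assume that $\partial M=\emptyset$ and that Assumption \ref{ass}(i) holds. If $\Vol(F_0)>V_y(|\partial F_0|)$ for some region $F_0$, then there are $c<1$ and a compact outward minimizing region $E$, of perimeter $A$, such that:
\begin{itemize}
\item[(1)] $\partial E$ is a smooth hypersurface $\Gamma$ outside a compact set of dimension at most $n-7$, and every point of $E$ which is nearest to a point of $M\setminus E$ lies in $\Gamma$;
\item[(2)] $\Vol(E)>V_y(A)$, and $0\le H\le c\,h_y(A)$ on $\Gamma$.
\end{itemize}
If instead $\Vol(F)\le V_y(|\partial F|)$ for all regions, with equality for $E$, then $E$ satisfies \textup{(1)} after modification on a null set, and $H=h_y(|\partial E|)$ on $\Gamma$.
\end{lem}

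\begin{proof}
Choose $\eta\in C_c^\infty(M)$ with $0\le\eta\le c<1$ so that
\[
\mathcal F(F)=\int_F\eta\,dv-V_y(|\partial F|)
\]
is positive at $F_0$. By Theorem \ref{HI}(1), some outward minimizing region $D$ contains the support of $\eta$. Submodularity of the perimeter gives $|\partial(F\cap D)|\le|\partial F|$, so $\mathcal F(F\cap D)\ge\mathcal F(F)$. Hence $\mathcal F$ has a maximizer $E$, and $\mathcal F(E)>0$. Since $\eta\ge0$, $E$ is outward minimizing.

As $V_y$ is convex and $V_y(0)=0$, maximality implies
\[
|\partial E|\le|\partial F|+\frac{A}{V_y(A)}\Vol(E\triangle F)
\]
for all regions $F$. So the regularity theory of almost minimizers applies \cite{Mag,Mor}. A nearest point is regular, because its tangent cone is area minimizing and lies in a half-space. The first variation gives $H=\eta\,h_y(A)$ on the regular part, which is therefore smooth. For the last assertion, argue in the same way with $\eta\equiv1$.
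\end{proof}

\subsection{Asymptotically hyperbolic manifolds with $\Ric\ge-ng$}
In this subsection $M$ is asymptotically hyperbolic and satisfies \eqref{PE}, and $\kappa=1$. The nonnegative tensor $\Ric+ng$ has trace $o(e^{-2r})$, so it is itself $o(e^{-2r})$. The level sets of $r$ have shape operator $I+O(e^{-2r})$, and their Gauss equation gives
\begin{equation}\label{Deltar}
\Delta r=n+\Big(\frac{R_{\hat g}}{2(n-1)}+o(1)\Big)e^{-2r}.
\end{equation}

Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS} tested the Yamabe functional with the distance from a point. We do the same with the distance from a region.

\begin{lem}\label{yamabe}
Let $0\le n(n-1)y\le Y$, and let $E$ be a compact region satisfying Lemma \ref{maxim}(1). If $H\le nh$ on $\Gamma$ for a constant $h\ge0$, then $nh\ge h_y(|\partial E|)$.
\end{lem}

\begin{proof}
Let $d=\operatorname{dist}(\cdot,E)$ and
\[
\psi(t)=\cosh t+h\sinh t=\frac{1+h}2e^t(1-\lambda e^{-2t}),\qquad\lambda=\frac{h-1}{h+1}.
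\]
For $p\in\Gamma$ let $\ell(p)$ be the cut distance of $E$ along the outer normal. The normal exponential map sends $\{(p,t):0<t<\ell(p)\}$ injectively onto a set of full measure in $M\setminus E$. By the Riccati comparison \cite{HK}, its Jacobian $j$ satisfies
\begin{equation}\label{jac}
\partial_t\log j\le n\psi'/\psi,\qquad j\le\psi^n .
\end{equation}
Integrating by parts along the normal geodesics, we get $\Delta d\le n\psi'(d)/\psi(d)$ weakly on $M\setminus E$. Thus $w=r-d$ satisfies
\begin{equation}\label{weakw}
\int\langle\nabla w,\nabla\phi\rangle+\int\phi\,(\Delta r-n)\le\int\phi\,\big(2n\lambda+O(e^{-2d})\big)e^{-2d}
\end{equation}
for all Lipschitz $\phi\ge0$ with compact support far out in the end. There $|w|\le C_0$, because $r-r_0$ is also the distance from a compact set. Since $|\nabla r|=|\nabla d|=1$,
\begin{equation}\label{eik}
\partial_rw=\tfrac12|\nabla w|^2=-\langle\nabla w,\nabla d\rangle\qquad\text{a.e.}
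\end{equation}

We claim that $\partial_rw\le Ce^{-2r}$ a.e. Consider $r$ along a minimizing geodesic from $E$, parametrized by $t=d$. There is $t_0$, independent of the geodesic, such that
\[
\ddot r\ge(1-Ce^{-2t})(1-\dot r^2)\ge0\qquad\text{for }t\ge t_0 .
\]
Since $|r-t|\le C_0$, we have $\dot r\ge0$ for $t\ge t_0+2C_0$. From then on, $b=(1-\dot r)/(1+\dot r)$ lies in $[0,1]$ and satisfies $\dot b\le-2(1-Ce^{-2t})b$. Hence $1-\dot r\le Ce^{-2t}$. This proves the claim, as $\partial_rw=1-\dot r$ wherever $d$ is differentiable.

By the claim and \eqref{eik}, the functions $w(r,\cdot)$ are uniformly Lipschitz on $(N,\hat g)$, and they converge uniformly to a Lipschitz function $w_\infty$. Choose $0\le\zeta_0\in C_c^\infty(1,2)$ with integral one, and put $\zeta(r)=L^{-1}\zeta_0(r/L)$. We insert $\phi=\zeta(r)e^{-(n-2)d}$ into \eqref{weakw} and let $L\to\infty$. By \eqref{eik},
\[
\langle\nabla w,\nabla\phi\rangle\,dv=\big((n-2)\zeta+\zeta'\big)\,e^{(n-2)w}\,e^{2r}\partial_rw\ dr\,dv_{g_x},\qquad \tfrac12|d_Nw|^2_{g_x}\le e^{2r}\partial_rw\le C .
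\]
The term containing $\zeta'$ contributes $O(1/L)$. Using \eqref{Deltar} and the lower semicontinuity of the Dirichlet integral, we arrive at
\begin{equation}\label{limit}
\frac1{2(n-1)}\int_Ne^{(n-2)w_\infty}\Big(R_{\hat g}+(n-1)(n-2)|dw_\infty|_{\hat g}^2\Big)dv_{\hat g}\le2n\lambda\mathcal V,
\end{equation}
where
\[
\mathcal V=\int_Ne^{nw_\infty}dv_{\hat g}=\lim_{L\to\infty}\int\zeta(r)e^{-nd}\,dv\le\Big(\frac{1+h}2\Big)^n|\partial E| .
\]
The last inequality follows from \eqref{jac}, because the integral of $\zeta(r)$ along each minimizing geodesic is at most $1+O(1/L)$.

For smooth $w_\infty$ the integral in \eqref{limit} is the total scalar curvature of $e^{2w_\infty}\hat g$. By approximation, it is at least $Y\mathcal V^{(n-2)/n}$. It follows that $y\le4\lambda\mathcal V^{2/n}$. In particular $\lambda\ge0$, and then $y\le(h^2-1)|\partial E|^{2/n}$, which is the assertion.
\end{proof}

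For $y=0$ the inequality in the next proposition is due to Hijazi, Montiel and Raulot \cite{HMR}.

\begin{prop}\label{isoPE}
Let $0\le n(n-1)y\le Y$. Then $\Vol(F)\le V_y(|\partial F|)$ for every region $F$. If equality holds for a region $E$, then $M=\mathbb H^{n+1}$, $y=\omega_n^{2/n}$, and $E$ is a geodesic ball up to a null set.
\end{prop}

\begin{proof}
If the inequality failed, the region given by Lemma \ref{maxim} would contradict Lemma \ref{yamabe}.

Let $E$ give equality, and put $A=|\partial E|$ and $nh=h_y(A)$. By the last part of Lemma \ref{maxim} we may use the notation of the previous proof. Let $E_t=\{d\le t\}$, $v(t)=\Vol(E_t)$ and $\bar v(t)=V_y(A\psi^n(t))$. From $\psi'^2-\psi^2=yA^{-2/n}$ we get $h_y(A\psi^n)=n\psi'/\psi$, and so $\bar v'=A\psi^n=V_y^{-1}(\bar v)$. The inequality just proved gives $v'\ge V_y^{-1}(v)$ a.e., whence $v\ge\bar v$. On the other hand $v'\le\bar v'$ by \eqref{jac}. So $v=\bar v$, and for a.e.\ $p$ we have $\ell(p)=\infty$ and $j=\psi^n$. Consequently $\Delta d=n\psi'(d)/\psi(d)$ weakly, and $d$ is smooth on $M\setminus E$.

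For large $t$, the set $E_t$ is thus a connected smooth domain with constant mean curvature $nk=h_y(|\partial E_t|)$ and volume $V_y(|\partial E_t|)$. If $s_0$ denotes its inradius, the inequality of Heintze and Karcher \cite{HK} gives
\begin{equation}\label{inner}
V_y(|\partial E_t|)\le|\partial E_t|\int_0^{s_0}(\cosh s-k\sinh s)^n\,ds .
\end{equation}
For $y=0$ this reads $1\le1-e^{-ns_0}$, which is absurd. So $y>0$, and $k=\coth s_1$ for some $s_1>0$. Kasue's theorem \cite[Theorem A]{Ka} states that $s_0\le s_1$, with equality only if $E_t$ is isometric to a ball of radius $s_1$ in $\mathbb H^{n+1}$. By \eqref{model}, the two sides of \eqref{inner} agree when $s_0=s_1$, so $s_0<s_1$ is impossible. Hence $M$ is an increasing union of hyperbolic balls, that is, $M=\mathbb H^{n+1}$. The value of $k$ then gives $y=\omega_n^{2/n}$. Finally, $E$ is an isoperimetric region of $\mathbb H^{n+1}$, hence a ball.
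\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{S4}

By Assumption \ref{ass}(iii), the function \eqref{defxi} is the unique locally Lipschitz solution of
\begin{equation}\label{ode}
a\,\xi'(a)=\beta\big(\xi(a)+J(a)\big)\ \text{ a.e.},\qquad\xi(a)=(n-1)\kappa a+(\Theta+o(1))a^\beta\ \text{ as }a\to\infty .
\end{equation}

\subsection{Proof of the inequality}
We prove \eqref{Mink} with a remainder term. Let $u$ be the proper weak solution starting from $\Omega$, and put
\[
a_t=e^t|\Sigma^*|,\qquad\mathcal R(t)=\beta\int_0^te^{-\beta s}\big(J(a_s)-K(s)\big)\,ds .
\]
The integrand is nonnegative by \eqref{defJ} and Theorem \ref{HI}(1).

\begin{prop}\label{remainder}
Under Assumption \ref{ass}, we have $\cW(\Omega)\ge\xi(|\Sigma^*|)+\mathcal R(\infty)$.
\end{prop}

\begin{proof}
By \eqref{ode}, $\beta\int_0^te^{-\beta s}J(a_s)\,ds=e^{-\beta t}\xi(a_t)-\xi(a_0)$. Proposition \ref{growth} and $K(t)\le J(a_t)$ therefore give, for a.e.\ $t$,
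\[
m(t)\le\xi(a_t)+J(a_t)+e^{\beta t}\big(\cW(\Omega)-\xi(a_0)-\mathcal R(t)\big).
\]
Suppose that the proposition is false. Since $\xi(a)+J(a)=n\kappa a+(\Theta+o(1))a^\beta$, there are $\delta,t_0>0$ such that
\begin{equation}\label{msmall}
m(t)\le n\kappa a_t+(\Theta-\delta)a_t^\beta\qquad\text{for a.e. }t\ge t_0 .
\end{equation}
For a.e.\ $s>0$ the level set $\{u=s\}$ has area $a_s$, and $|\nabla u|>0$ a.e.\ on it. In particular $m(s)>0$. The coarea formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{vol}
\Vol(\Omega_t)\ge\int_{t_0}^t\int_{\{u=s\}}\frac{d\mathcal H^n}{|\nabla u|}\,ds\ge\int_{t_0}^t\frac{a_s^2}{m(s)}\,ds .
\end{equation}
If $\kappa=0$, then $\delta<\Theta$, and \eqref{msmall} and \eqref{vol} yield
\[
\Vol(\Omega_t)\ge\frac{n}{(n+1)(\Theta-\delta)}\,a_t^{\frac{n+1}n}-C .
\]
If $\kappa=1$, then $a_s^2/m(s)\ge a_s/n+\delta a_s^\beta/n^2$, and so
\[
n\Vol(\Omega_t)\ge a_t+\frac{\delta}{n-1}\,a_t^\beta-C .
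\]
In either case this contradicts Assumption \ref{ass}(ii) as $t\to\infty$.
\end{proof}

\subsection{The equality case}
Let $\Omega$ be outward minimizing, with $\Sigma$ connected and not minimal, and suppose that $\cW(\Omega)=\xi(A)$, where $A=|\Sigma|$. Put $\bar h=(\xi(A)+J(A+))/A$. Then
\begin{equation}\label{avg}
0<\int_\Sigma H\,d\mu=\xi(A)-\int_\Omega\rho\,dv\le\bar hA,
\end{equation}
and by \eqref{ode} the right derivative of $\xi$ at $A$ is $\beta\bar h$.

\emph{Step 1: $\Omega^*$ coincides with $\Omega$ near $\Sigma_+=\{H>0\}$.} Apply \eqref{Mink} to the approximations of $\Omega^*$ given by Lemma \ref{approx}. In view of Theorem \ref{HI}(2), this gives
\[
\int_{\Sigma\cap\Sigma^*}H\,d\mu+\int_{\Omega^*}\rho\,dv\ge\xi(A)=\int_\Sigma H\,d\mu+\int_\Omega\rho\,dv .
\]
Since $H\ge0$ and $\rho\le0$, the mean curvature vanishes on the relatively open set $\Sigma\setminus\Sigma^*$. Thus $\Sigma_+\subset\Sigma^*$, and the claim follows because $\Sigma^*$ is a $C^1$ hypersurface near $\Sigma$.

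\emph{Step 2: $\Sigma$ is totally umbilical, $H\equiv\bar h$, $\Ric(\nu,\nu)=\rho$ on $\Sigma$, and $\Omega^*=\Omega$.} We adapt the variational argument of \cite{GL,PY}, taking into account that the perturbed regions need not be outward minimizing. Let $0\le f\in C_c^\infty(\Sigma_+)$. Extend $f\nu$ to a vector field $X$ compactly supported in the neighborhood found in Step 1, and let $\Psi_s$ be its flow. For small $s>0$ let $F_s$ be the strictly minimizing hull of $\Psi_s(\Omega)$. These sets stay in a fixed compact set, and
\[
A\le|\partial F_s|\le|\Psi_s(\Sigma)|=A+s\int_\Sigma fH\,d\mu+O(s^2).
\]
Any $L^1$ limit $F_0$ of the sets $F_s$, as $s\to0$, contains $\Omega$ and has perimeter $A$. Hence $\Omega\subset F_0\subset\Omega^*$, and $F_0=\Omega$ near the support of $X$. The perimeters converge, so Reshetnyak's continuity theorem shows that $\int_{\partial F_s}\dv_{\partial F_s}X\to\int_\Sigma fH$. As $\Psi_{-s}(F_s)\supset\Omega$, we obtain
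\[
A\le|\partial\Psi_{-s}(F_s)|=|\partial F_s|-s\int_\Sigma fH\,d\mu+o(s).
\]
Thus $|\partial F_s|=A+s\int_\Sigma fH+o(s)$. The hypersurface $\Psi_s(\Sigma)$ has $H\ge0$ for small $s$. Differentiating the inequality $\cW(\Psi_s(\Omega))\ge\xi(|\partial F_s|)$ at $s=0$ therefore gives
\[
\int_\Sigma f\big(H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)+\rho-\beta\bar hH\big)\,d\mu\ge0,
\]
where $\mathrm{II}$ is the second fundamental form. Since $f$ is arbitrary,
\begin{equation}\label{EL}
\beta H(H-\bar h)\ge\Big|\mathrm{II}-\frac Hng_\Sigma\Big|^2+\Ric(\nu,\nu)-\rho\ge0\qquad\text{on }\Sigma_+ .
\end{equation}
So $H\ge\bar h>0$ on $\Sigma_+$, which makes $\Sigma_+$ closed, and hence equal to $\Sigma$. Now \eqref{avg} forces $H\equiv\bar h$, so both inequalities in \eqref{EL} are equalities. Finally, $\Omega^*=\Omega$ follows from Step 1 and $|\Sigma^*|=|\Sigma|$.

\emph{Step 3: the exterior is a warped product.} Let $T$ be the supremum of the times up to which the weak flow is a smooth IMCF. By Step 2 and Theorem \ref{HI}(3), $T>0$. For $t<T$ the evolution equations of the smooth flow give
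\[
\frac d{dt}\cW(\Omega_t)=\int_{\partial\Omega_t}\frac{H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)+\rho}H\,d\mu\le\beta\big(\cW(\Omega_t)+J(a_t)\big).
\]
Comparing with \eqref{ode} we get $\cW(\Omega_t)\le\xi(a_t)$, so equality holds in \eqref{Mink} for each $\Omega_t$. By Step 2, each $\partial\Omega_t$ is umbilical with constant mean curvature. Hence these hypersurfaces are parallel, and on $\Omega_T\setminus\Omega$ we have
\[
g=dr^2+\varphi^2(r)g_\Sigma,\qquad\varphi^n=e^t,\qquad-n\varphi''/\varphi=\Ric(\partial_r,\partial_r)=\rho\le0 .
\]

Suppose that $T<\infty$. As $\varphi'\ge\varphi'(0)>0$, the time $T$ corresponds to a finite distance $r_T$, and $p\mapsto\exp_p(r_T\nu)$ is an umbilical immersion of $\Sigma$ with $H>0$. It is injective. Indeed, two sheets through one point must have opposite normals, since their inner collars are disjoint. Both are strictly convex, so the complement of $\Omega_T$ would have positive volume near that point but density zero at it. This contradicts the density estimates for almost minimizers.

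Thus $\Omega_T$ is a smooth outward minimizing region with connected boundary and $H>0$, and it gives equality in \eqref{Mink}. By Step 2 and Theorem \ref{HI}(3), its weak flow $u-T$ is smooth for a short time, contrary to the choice of $T$. So $T=\infty$, and Theorem \ref{main} is proved.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $\rho=\Ric(\partial_r,\partial_r)=-n\varphi''/\varphi$. For a unit vector $e$, \eqref{warped} gives
\[
\Ric(e,e)-\rho=(n-1)\frac{1-\varphi'^2+\varphi\varphi''}{\varphi^2}\big(1-\langle e,\partial_r\rangle^2\big)\ge0 .
\]
The function $n\log\varphi$ is a subsolution at infinity. For $a=\omega_n\varphi^n(r)$ put $V(a)=\Vol(B(r))$ and $J(a)=-\int_{B(r)}\rho\,dv$, and put $J(a)=0$ for $a\le|\partial M|$. Theorem C gives $\Vol(F)\le V(|\partial F|)$. As $-\rho$ is nonnegative and nonincreasing, the bathtub principle then gives \eqref{defJ}, exactly as in \cite[\S3]{PY}. Direct computation shows that
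\begin{equation}\label{rel}
\xi_\varphi+J=na\frac{\varphi'}\varphi,\qquad\frac{d\xi_\varphi}{da}=(n-1)\frac{\varphi'}\varphi,\qquad\frac{dV}{da}=\frac{\varphi}{n\varphi'} .
\end{equation}
In particular $\xi_\varphi$ solves the differential equation in \eqref{ode}.

If $\kappa=0$, then $\varphi'$ increases to a limit $b\in(0,1]$, and Assumption \ref{ass}(ii) holds with $\Theta=n\omega_n^{1/n}b$. We have $(a^{-\beta}\xi_\varphi)'=\beta Ja^{-1-\beta}$ and $a^{-\beta}\xi_\varphi\le\Theta$, so $Ja^{-1-\beta}$ is integrable. Since $J$ is nondecreasing, $J=o(a^\beta)$, and then $a^{-\beta}\xi_\varphi\to\Theta$.

If $\kappa=1$, then $1+\varphi^2-\varphi'^2$ is nonnegative and nonincreasing, so $\varphi'/\varphi=1+O(a^{-2/n})$. By \eqref{rel}, each of $nV-a$, $\xi_\varphi-(n-1)a$ and $J-a$ is $O(a^{1-2/n}\log a)$.

In both cases Assumption \ref{ass} holds, and $\xi=\xi_\varphi$ by \eqref{ode}.

It remains to see that a star-shaped $\Sigma$ with $H\ge0$ is outward minimizing. In the variable $\tau=\int dr/\varphi$, it is a graph $\tau=\phi(\theta)$ over $\mathbb S^n$. The level sets of $\tau-\phi$ have mean curvature given by
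\[
\varphi H=H_0(\theta)+\frac{n\varphi'(r)}{\sqrt{1+|D\phi|^2}},
\]
where $H_0$ is the mean curvature of the graph in the metric $d\tau^2+g_{\mathbb S^n}$. Since $\varphi'$ is nondecreasing, their unit normal field has nonnegative divergence outside $\Omega$. The divergence theorem on $F\setminus\Omega$ gives $|\partial F|\ge|\Sigma|$ for every region $F\supset\Omega$.\qed

\section{Proof of Theorem \ref{equiv} and Theorem \ref{thmPE}}\label{S5}

In this section $\rho=-n\kappa$. Differentiating \eqref{model}, one checks that
\begin{equation}\label{idy}
\xi_y(a)+n\kappa V_y(a)=a\,h_y(a).
\end{equation}

\subsection{Proof of Theorem \ref{equiv}}
Suppose that $\Vol(F)\le V_y(|\partial F|)$ for all regions. If $\kappa=0$, then Assumption \ref{ass} holds with $J=0$ and $\Theta=n\sqrt y$. If $\kappa=1$, it holds with $J=nV_y=a+O(a^{1-2/n}\log a)$. By \eqref{idy}, $\xi_y$ solves \eqref{ode} in both cases. So \eqref{Minky} is a case of \eqref{Mink}.

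Conversely, suppose that \eqref{Minky} holds and the isoperimetric inequality fails. Take $E$, $A$ and $c$ from Lemma \ref{maxim}, and apply \eqref{Minky} to the approximations of $E$ given by Lemma \ref{approx}. In the limit,
\[
\xi_y(A)\le\int_\Gamma H\,d\mu-n\kappa\Vol(E)\le cA\,h_y(A)-n\kappa V_y(A).
\]
Since $c<1$, this contradicts \eqref{idy}.\qed

\subsection{Proof of Theorem \ref{thmPE}}
(i) If $n(n-1)y\le Y$, then \eqref{Minky} follows from Proposition \ref{isoPE} and Theorem \ref{equiv}.

For the converse, let $\tilde g=e^{2w}\hat g$ be a smooth metric of unit volume on $N$, and put $f=r-w$ on the end. Then $|\nabla f|^2=1+e^{-2r}|dw|^2_{g_x}$. By \eqref{Deltar}, the level sets of $f$ have mean curvature
\begin{equation}\label{Hlevel}
\begin{aligned}
\dv\frac{\nabla f}{|\nabla f|}&=n+e^{-2r}\Big(\frac{R_{\hat g}}{2(n-1)}-\Delta_{\hat g}w-\frac{n-2}2|dw|^2_{\hat g}+o(1)\Big)\\
&=n+e^{-2f}\Big(\frac{R_{\tilde g}}{2(n-1)}+o(1)\Big).
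\end{aligned}
\end{equation}
This is positive near infinity, so the region $D_s$ bounded by $\{f=s\}$ is outward minimizing for large $s$. Its perimeter is $A_s=(1+o(1))e^{ns}$. Put $S=\frac1{2(n-1)}\int_NR_{\tilde g}\,dv_{\tilde g}$ and $I(s)=\int_0^se^{(n-2)t}dt$. Integrating \eqref{Hlevel} over $\partial D_s$ and over the part of $D_s$ in the end, we find
\[
\int_{\partial D_s}(H-n)\,d\mu=(S+o(1))e^{(n-2)s},\qquad A_s-n\Vol(D_s)=(S+o(1))I(s).
\]
Adding these gives
\begin{equation}\label{test}
\cW(D_s)-(n-1)A_s=\Big(\frac12\int_NR_{\tilde g}\,dv_{\tilde g}+o(1)\Big)I(s).
\end{equation}
On the other hand, by \eqref{model},
\[
\xi_y(A_s)-(n-1)A_s=\Big(\frac{n(n-1)y}2+o(1)\Big)I(s).
\]
Thus \eqref{Minky} implies $\int_NR_{\tilde g}\,dv_{\tilde g}\ge n(n-1)y$ for every such $\tilde g$, that is, $Y\ge n(n-1)y$.

\smallskip
(ii) Geodesic balls in $\mathbb H^{n+1}$ give equality for $y=\omega_n^{2/n}$. Conversely, let $\Omega$ be outward minimizing and give equality. Proposition \ref{remainder}, with $J=nV_y$, shows that $\Vol(\Omega_t)=V_y(|\partial\Omega_t|)$ for a.e.\ $t>0$. By Proposition \ref{isoPE}, $M=\mathbb H^{n+1}$, $y=\omega_n^{2/n}$, and these sets $\Omega_t$ are balls. As $t\to0$ they decrease to a closed ball $B\supset\Omega$ with $|\partial B|=|\Sigma|$. If a point of $\partial B$ were outside $\overline\Omega$, then cutting a small cap off $B$ would produce a region containing $\Omega$ with perimeter less than $|\Sigma|$. So $\partial B\subset\Sigma$, and the equality of the areas gives $\Sigma=\partial B$.

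\smallskip
(iii) By \eqref{test}, the lower limit is at most $Y/(2(n-2))$. If $Y\ge0$, the opposite inequality follows from (i). Let $Y<0$, and choose $\tilde g$ of unit volume with $R_{\tilde g}\equiv Y$ (see \cite{LP}). Extend $f$ smoothly to $M$. Since $n\Vol(D_s)=(1+o(1))e^{ns}$, the bathtub principle gives
\[
\int_Fe^{-2f}dv\le\frac{1+o(1)}{n-2}\big(n\Vol(F)\big)^{\frac{n-2}n}\qquad\text{as }\Vol(F)\to\infty .
\]
Integrating \eqref{Hlevel} over the part of $F$ in the end, we deduce that the profile \eqref{profile} satisfies
\[
J(a)\le a-\Big(\frac{Y}{2(n-1)(n-2)}+o(1)\Big)a^{\frac{n-2}n}.
\]
Inserting this into \eqref{defxi} yields
\[
\xi(a)\ge(n-1)a+\Big(\frac Y{2(n-2)}+o(1)\Big)a^{\frac{n-2}n}.
\]
Proposition \ref{prop-ends} and Theorem \ref{main} complete the proof.\qed

\begin{thebibliography}{99}

\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE \textbf{17} (2024); arXiv:2101.06063.

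\bibitem{BFM2} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{On the isoperimetric Riemannian Penrose inequality}, Comm. Pure Appl. Math. \textbf{78} (2025).

\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem{BC} S. Brendle and O. Chodosh, \emph{A volume comparison theorem for asymptotically hyperbolic manifolds}, Comm. Math. Phys. \textbf{332} (2014), 839--846.

\bibitem{BGL} S. Brendle, P. Guan and J. Li, \emph{An inverse curvature type hypersurface flow in space forms}, preprint.

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl. Math. \textbf{69} (2016), 124--144.

\bibitem{CM} H. Chen and L. Ma, \emph{Sharp Minkowski inequalities in hyperbolic three-space and the three-dimensional hemisphere}, arXiv:2612.33325.

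\bibitem{Cho} O. Chodosh, \emph{The geometry of asymptotically hyperbolic manifolds}, Ph.D. thesis, Stanford University, 2015.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

\bibitem{DJ} S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. \textbf{224} (2010), 525--538.

\bibitem{ES} \emph{Eventual smoothness of weak inverse mean curvature flow in hyperbolic space}, preprint, arXiv:2612.42072.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\mathbb R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations \textbf{39} (2014), 98--119.

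\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{Ha} B. Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type inequalities in hyperbolic space}, arXiv:2404.08410.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.

\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity}, Comm. Math. Phys. \textbf{374} (2020); arXiv:1909.04902.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Ka} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

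\bibitem{Kl} B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4385--4413.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{LW} T. Luo and Y. Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Mor} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

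\bibitem{PY} S. Pan and B. Yang, \emph{A Minkowski type inequality in warped cylinders}, arXiv:2404.13670.

\bibitem{Sch} J. Scheuer, \emph{Minkowski inequalities and constrained inverse curvature flows in warped spaces}, Adv. Calc. Var. \textbf{15} (2022), 735--748.

\bibitem{Wei} Y. Wei, \emph{On the Minkowski-type inequality for outward minimizing hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~46.

\bibitem{Xu} K. Xu, \emph{Isoperimetry and the properness of weak inverse mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2307.00725.

\end{thebibliography}
\end{document}
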